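\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{example*}{Example}

\newcommand{\qangle}[2]{{\genfrac{\langle}{\rangle}{0pt}{}{#1}{#2}}}
\newcommand{\trans}{\mathsf{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{arXiv:#1}}

\title[Strong $q$-log-convexity of the $d$-Hoggatt polynomials]{A short proof of the strong $q$-log-convexity of the $d$-Hoggatt polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chern and Shi that the $d$-Hoggatt polynomials are strongly $q$-log-convex for every $d\ge1$. We first write the product of two such polynomials as a weighted count of walks on partitions. The theorem then reduces to the fact that the first row of a partition grows in the first step of a walk at least as often as in the last step, which follows from a simple injection.
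\end{abstract}

\maketitle

\section{Introduction}

For real polynomials $f(q)$ and $g(q)$, write $f(q)\ge_q g(q)$ when no coefficient of $f(q)-g(q)$ is negative. A sequence of polynomials $(a_n(q))_{n\ge0}$ is called \emph{strongly $q$-log-convex} if
\begin{align*}
a_{n+1}(q)a_{m-1}(q)\ge_q a_n(q)a_m(q)
\end{align*}
whenever $n\ge m\ge1$, and \emph{$q$-log-convex} if this is required only for $n=m$.

The \emph{$d$-Hoggatt numbers}, which go back to Fielder and Alford~\cite[Section~4]{FA1989}, and the \emph{$d$-Hoggatt polynomials} are\footnote{In \cite[eq.~(1.1)]{CS2026} the upper limit $d-1$ of the product is misprinted as $n-1$; compare \cite[eq.~(1.2)]{CS2026}.}
\begin{align*}
\qangle{n}{k}^{(d)}:=\prod_{j=0}^{d-1}\frac{\binom{n+j}{k}}{\binom{k+j}{k}},\qquad\qquad H_n^{(d)}(q):=\sum_{k=0}^{n}\qangle{n}{k}^{(d)}q^k.
\end{align*}
For $d=1,2,3$ these numbers form the triangles of Pascal, Narayana, and Baxter.

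Liu and Wang~\cite[Conjecture~5.1]{LW2007} asked for the $q$-log-convexity in the case $d=2$. Chen, Wang, and Yang~\cite[Theorem~3.2]{CWY2010} obtained the strong form from Schur function identities, and Zhu~\cite[Proposition~3.20]{Zhu2013} found a second proof. Liu and Mao~\cite[Section~5]{LM2026} treated $d=3$ with Pfaffians. For general $d$, the $q$-log-convexity was conjectured by Mao and Shi~\cite{MS2026}, and Chern and Shi~\cite[Theorem~1.2]{CS2026} settled it in the following stronger form.

\begin{theorem}[Chern--Shi]\label{thm:main}
For all $d\ge1$ and $n\ge m\ge1$,
\begin{align*}
H^{(d)}_{n+1}(q)H^{(d)}_{m-1}(q)\ge_q H^{(d)}_n(q)H^{(d)}_m(q).
\end{align*}
\end{theorem}

Chern and Shi~\cite[Theorem~1.1]{CS2026} deduced that the $d$-Hoggatt transformation preserves log-convexity, and Zeng~\cite{Zen2026} used Theorem~\ref{thm:main} to show that it preserves strong $q$-log-convexity. Liu and Pei~\cite[Corollary~2.2]{LP2026} have since reproved and extended the first of these consequences by the Cauchy--Schwarz inequality. Their argument compares real numbers rather than coefficients, and the proof in \cite{CS2026} remains the only one of Theorem~\ref{thm:main} known to us.

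That proof rests on the Schur positivity of an auxiliary family of symmetric functions~\cite[Theorem~5.1]{CS2026}. The positivity is established by an induction with many cases, using Littlewood--Richardson tableaux, a reduction formula for their number, and block decompositions of Jacobi--Trudi determinants. Here we prove Theorem~\ref{thm:main} without any of these tools, and we neither use nor reprove the auxiliary positivity. Our argument consists of one product formula (Lemma~\ref{le:product}) and one injection (Lemma~\ref{le:lift}).

Several ingredients come from earlier work. The description of the $d$-Hoggatt numbers by rectangular tableaux is known; see \cite{Cig2021,LM2026}. Splitting the variables and expanding in Schur functions of the common part is the strategy of \cite{CWY2010,CS2026}. The factorization and rotation of skew diagrams in the proof of Lemma~\ref{le:product} also appear in \cite[Section~5]{CS2026}. The case $p=0$ of that lemma amounts to the known expansion of a product of two rectangular Schur functions~\cite{Sta1986,Oka1998}. What we add is to evaluate each of the two products in Theorem~\ref{thm:main} separately, by a formula whose weight is linear in the first parts of two partitions. The products can then be compared over a common set of walks.

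\medskip
\textbf{Outline of the paper.} Section~\ref{sec:Schur} recalls the textbook facts that we use and introduces walks on partitions. The product formula is derived in Section~\ref{sec:product}. In Section~\ref{sec:proof} we give the injection and prove Theorem~\ref{thm:main}.

From now on $d\ge1$ is fixed, and the superscript ``$(d)$'' is dropped.

\section{Preliminaries on Schur functions}\label{sec:Schur}

We follow Stanley~\cite[Chapter~7]{Sta1999}. Partitions are padded with zeros, $\lambda^\trans$ is the conjugate of $\lambda$, and $(k^d)$ is the rectangle with $d$ rows of length $k$. The \emph{skew Schur function} $s_{\lambda/\mu}$ is the generating function of semistandard tableaux of shape $\lambda/\mu$, and is zero unless $\mu\subseteq\lambda$. We write $F(1_p)$ for the value of a symmetric function $F$ when $p$ variables equal $1$ and the rest equal $0$. Three standard facts are needed.

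\begin{enumerate}
\item[(S1)] There are nonnegative integers $c^\lambda_{\mu,\nu}$ such that
\begin{align*}
s_\mu s_\nu=\sum_\lambda c^\lambda_{\mu,\nu}s_\lambda,\qquad\qquad s_{\lambda/\mu}=\sum_\nu c^\lambda_{\mu,\nu}s_\nu;
\end{align*}
see \cite[eq.~(7.64) and Theorem~A1.3.3]{Sta1999}. Let $F^\perp$ be the adjoint of multiplication by $F$ for the inner product in which the $s_\lambda$ are orthonormal. Then $F^\perp$ is linear in $F$, we have $(FG)^\perp=F^\perp G^\perp$, and $s_\mu^\perp s_\lambda=s_{\lambda/\mu}$.

\item[(S2)] There is a ring automorphism $\omega$ with $\omega(s_{\lambda/\mu})=s_{\lambda^\trans/\mu^\trans}$; see \cite[Theorem~7.15.6]{Sta1999}.

\item[(S3)] A half-turn of a skew diagram does not change its Schur function~\cite[Exercise~7.56(a)]{Sta1999}. If a skew diagram consists of two pieces with no row or column in common, then its Schur function is the product of those of the pieces, since they are filled independently.
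\end{enumerate}

For partitions $\mu$ and $\lambda$, write $\mu\to\lambda$ if $\lambda_i-\mu_i\in\{0,1\}$ for every $i$. A \emph{walk} of length $p\ge0$ from $\mu$ to $\lambda$ is a sequence of partitions
\begin{align*}
\gamma\colon\quad\mu=\gamma^{(0)}\to\gamma^{(1)}\to\cdots\to\gamma^{(p)}=\lambda.
\end{align*}
Let $\cW_p(\mu,\lambda)$ be the set of these walks and $W_p(\mu,\lambda)$ their number, and put $W_p(\lambda):=W_p(\varnothing,\lambda)$. Writing $i$ in the cells added at step $i$ and transposing identifies such walks with semistandard tableaux of shape $\lambda^\trans/\mu^\trans$ with entries at most $p$. By (S2), the ring homomorphism $\varphi_p(F):=\omega(F)(1_p)$ therefore satisfies
\begin{align}\label{eq:phi}
\varphi_p(s_{\lambda/\mu})=W_p(\mu,\lambda).
\end{align}
The hook-content formula~\cite[Theorem~7.21.2]{Sta1999} gives, for all $n,k\ge0$,
\begin{align}\label{eq:Hoggatt}
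W_n\big((k^d)\big)=s_{(d^k)}(1_n)=\prod_{j=0}^{d-1}\prod_{i=1}^{k}\frac{n+j+1-i}{i+j}=\qangle{n}{k}.
\end{align}

\begin{lemma}\label{le:support}
Suppose that $c^\lambda_{\mu,\kappa}>0$ for some $\kappa\subseteq(k^d)$. Then $\mu\subseteq\lambda$, and $\lambda/\mu$ has at most $d$ cells in each column and at most $k$ cells in each row.
\end{lemma}

\begin{proof}
By (S1), $s_{\lambda/\mu}(1_d)\ge s_\kappa(1_d)>0$. Thus $\lambda/\mu$ has a semistandard filling with entries at most $d$, which bounds its columns. By (S1) and \eqref{eq:phi}, $W_k(\mu,\lambda)\ge W_k(\kappa)>0$, which bounds its rows.
\end{proof}

\section{A product formula for $d$-Hoggatt polynomials}\label{sec:product}

Fix $r\ge0$. For partitions $\nu$ and $\sigma$ with at most $d$ parts each, define the \emph{gap}
\begin{align*}
g(\nu,\sigma):=r+1-\nu_1-\sigma_1.
\end{align*}
Let $\cA$ be the set of such pairs $(\nu,\sigma)$ with positive gap. For $(\nu,\sigma)\in\cA$, put
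\begin{align*}
\nu*\sigma:=(r-\sigma_d,\ldots,r-\sigma_1,\nu_1,\ldots,\nu_d).
\end{align*}
The map $(\nu,\sigma)\mapsto\nu*\sigma$ is a bijection from $\cA$ onto the set of partitions contained in $(r^{2d})$.

\begin{lemma}\label{le:product}
For all $m,p\ge0$,
\begin{align}\label{eq:product}
[q^r]\,H_{m+p}(q)H_m(q)=\sum_{(\nu,\sigma)\in\cA}g(\nu,\sigma)\,W_m(\nu*\sigma)\,W_p(\nu,\sigma).
\end{align}
\end{lemma}

\begin{proof}
Let $k,l\ge0$ with $k+l=r$. Cut each walk of length $m+p$ from $\varnothing$ to $(k^d)$ after $m$ steps. By \eqref{eq:Hoggatt}, \eqref{eq:phi}, and (S1),
\begin{align*}
\qangle{m+p}{k}\qangle{m}{l}=\sum_{\kappa\subseteq(k^d)}\varphi_m\big(s_{(l^d)}s_\kappa\big)\,\varphi_p\big(s_{(k^d)/\kappa}\big)=\sum_\lambda W_m(\lambda)\,\varphi_p(F_\lambda),
\end{align*}
where
\begin{align*}
F_\lambda:=\sum_{\kappa\subseteq(k^d)}c^\lambda_{(l^d),\kappa}\,s_{(k^d)/\kappa}=s_{\lambda/(l^d)}^\perp\,s_{(k^d)}.
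\end{align*}

If $F_\lambda\ne0$, then Lemma~\ref{le:support} applies with $\mu=(l^d)$. The containment gives $\lambda_d\ge l$. The bounds on row $1$, column $l+1$, and column $1$ give $\lambda_1\le r$, $\lambda_{d+1}\le l$, and $\lambda_{2d+1}=0$, respectively. Hence only the partitions $\lambda=\nu*\sigma$ with $\nu_1\le l$ and $\sigma_1\le k$ can contribute.

For every such $\lambda$, the diagram $\lambda/(l^d)$ consists of $\bar\sigma:=(k-\sigma_d,\ldots,k-\sigma_1)$ to the right of the rectangle and $\nu$ below it. These pieces share no row or column, and $(k^d)/\bar\sigma$ is the half-turn of $\sigma$. By (S3) and (S1),
\begin{align*}
F_\lambda=s_\nu^\perp s_{\bar\sigma}^\perp s_{(k^d)}=s_\nu^\perp s_\sigma=s_{\sigma/\nu}.
\end{align*}
Consequently,
\begin{align*}
\qangle{m+p}{r-l}\qangle{m}{l}=\sum_{\substack{(\nu,\sigma)\in\cA\\ \nu_1\le l\le r-\sigma_1}}W_m(\nu*\sigma)\,W_p(\nu,\sigma).
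\end{align*}
Now sum over $0\le l\le r$. The summand does not depend on $l$, and the pair $(\nu,\sigma)$ occurs for exactly $g(\nu,\sigma)$ values of $l$.
\end{proof}

\section{Strong $q$-log-convexity of $d$-Hoggatt polynomials}\label{sec:proof}

For a walk $\gamma$ of length $p\ge2$, let
\begin{align*}
a(\gamma):=\gamma^{(1)}_1-\gamma^{(0)}_1,\qquad\qquad b(\gamma):=\gamma^{(p)}_1-\gamma^{(p-1)}_1.
\end{align*}
These numbers, each $0$ or $1$, record whether the first row grows in the first step and in the last step.

\begin{lemma}\label{le:lift}
For $p\ge2$ and any partitions $\nu$ and $\sigma$,
\begin{align*}
D_p(\nu,\sigma):=\sum_{\gamma\in\cW_p(\nu,\sigma)}\big(a(\gamma)-b(\gamma)\big)\ge0.
\end{align*}
\end{lemma}

\begin{proof}
Given a walk with $(a,b)=(0,1)$, add one cell to the first row of each of $\gamma^{(1)},\ldots,\gamma^{(p-1)}$. These remain partitions. The first row now grows in the first step and not in the last, and all other increments are unchanged. This is an injection from the walks in $\cW_p(\nu,\sigma)$ with $(a,b)=(0,1)$ to those with $(a,b)=(1,0)$.
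\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $r\ge0$ and put $p:=n-m+2\ge2$. Since $n+1=(m-1)+p$, Lemma~\ref{le:product} gives
\begin{align}\label{eq:outer}
[q^r]\,H_{n+1}(q)H_{m-1}(q)=\sum_{(\nu,\sigma)\in\cA}W_{m-1}(\nu*\sigma)\sum_{\gamma\in\cW_p(\nu,\sigma)}g(\nu,\sigma).
\end{align}
Since $n=m+(p-2)$, it also gives
\begin{align*}
[q^r]\,H_n(q)H_m(q)=\sum_{(\tilde\nu,\tilde\sigma)\in\cA}g(\tilde\nu,\tilde\sigma)\,W_m(\tilde\nu*\tilde\sigma)\,W_{p-2}(\tilde\nu,\tilde\sigma).
\end{align*}
Remove the last step from each walk counted by $W_m(\tilde\nu*\tilde\sigma)$. The new endpoint lies in $(r^{2d})$, so it equals $\nu*\sigma$ for a unique $(\nu,\sigma)\in\cA$. By the definition of $*$, the condition $\nu*\sigma\to\tilde\nu*\tilde\sigma$ says exactly that
\begin{align*}
\nu\to\tilde\nu\qquad\text{and}\qquad\tilde\sigma\to\sigma.
\end{align*}
Attaching these two steps to the ends of a walk in $\cW_{p-2}(\tilde\nu,\tilde\sigma)$ produces a walk $\gamma\in\cW_p(\nu,\sigma)$ with $\gamma^{(1)}=\tilde\nu$ and $\gamma^{(p-1)}=\tilde\sigma$. Therefore
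\begin{align}\label{eq:inner}
[q^r]\,H_n(q)H_m(q)=\sum_{(\nu,\sigma)\in\cA}W_{m-1}(\nu*\sigma)\sum_{\substack{\gamma\in\cW_p(\nu,\sigma)\\ (\gamma^{(1)},\gamma^{(p-1)})\in\cA}}g\big(\gamma^{(1)},\gamma^{(p-1)}\big).
\end{align}

Now let $(\nu,\sigma)\in\cA$ and let $\gamma\in\cW_p(\nu,\sigma)$ be arbitrary. Each $\gamma^{(i)}$ lies in $\sigma$, so it has at most $d$ parts, and
\begin{align*}
g\big(\gamma^{(1)},\gamma^{(p-1)}\big)=g(\nu,\sigma)-a(\gamma)+b(\gamma).
\end{align*}
This is nonnegative because $g(\nu,\sigma)\ge1$. Hence it equals $0$ whenever $(\gamma^{(1)},\gamma^{(p-1)})\notin\cA$, and the restriction on $\gamma$ in \eqref{eq:inner} may be dropped. Subtracting \eqref{eq:inner} from \eqref{eq:outer}, we obtain
\begin{align}\label{eq:difference}
[q^r]\big(H_{n+1}(q)H_{m-1}(q)-H_n(q)H_m(q)\big)=\sum_{(\nu,\sigma)\in\cA}W_{m-1}(\nu*\sigma)\,D_p(\nu,\sigma),
\end{align}
which is nonnegative by Lemma~\ref{le:lift}.
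\end{proof}

\begin{remark*}
A walk with $(a,b)=(1,0)$ is missed by the injection of Lemma~\ref{le:lift} precisely when $\gamma^{(i)}_1=\gamma^{(i)}_2$ for some $1\le i\le p-1$. Thus $D_p(\nu,\sigma)$ counts these walks, and \eqref{eq:difference} is a combinatorial interpretation of every coefficient of the difference. For $d=1$ there are no such walks, in agreement with $H_n(q)=(1+q)^n$.
\end{remark*}

\begin{example*}
Let $d=2$ and $n=m$, so that $p=2$. The walks just described are $(j,j)\to(j+1,j+1)\to(j+1,j+1)$ with $j\ge0$, and \eqref{eq:difference} becomes
\begin{align*}
H_{n+1}(q)H_{n-1}(q)-H_n(q)^2=\sum_{i\ge j\ge0}W_{n-1}\big((i,i,j,j)\big)\,q^{i+j+1}.
\end{align*}
For $n=3$ both sides equal $q+3q^2+6q^3+3q^4+q^5$. Up to conjugation, the shapes $(i,i,j,j)$ are those in the identity of Chen, Wang, and Yang~\cite[Theorem~6.7]{CWY2010} for the Narayana case; see also \cite[Section~3.2]{LM2026}.
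\end{example*}

\end{document}
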